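# A short construction of complete nonproper embedded minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Colding and Minicozzi [CM] proved that a complete embedded minimal surface of finite topology in $\mathbb R^3$ is proper. Aryan, McWeeney and Tinaglia [AMT] proved properness for connected complete embedded minimal hypersurfaces in $\mathbb R^4$ with bounded curvature and finite second $\mathbb Z_2$-Betti number. In the other direction, Aryan and McWeeney [AM, Theorem 2] gave a construction of nonproper examples in $\mathbb R^{n+1}$ for every $n\ge3$. We give a short, self-contained proof of their theorem.

**Theorem.** *Let $n\ge 3$.*

*(a) There is a connected, complete, embedded minimal hypersurface $\Sigma\subset\mathbb R^{n+1}$ that is not proper. It lies in a slab, and its closure is the disjoint union of $\Sigma$ and a hyperplane.*

*(b) For every $\ell\ge1$ there is a connected, complete, embedded minimal hypersurface in $\mathbb R^{n+1}$ with exactly $\ell$ ends and $\int|A|^n<\infty$.*

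*(c) Given an unbounded nondecreasing function $\kappa:[0,\infty)\to[0,\infty)$, the example in (a) can be chosen so that $|A|\le C(n)+\kappa(|x|)$ at every $(x,z)\in\Sigma\subset\mathbb R^n\times\mathbb R$.*

Parts (a) and (b) contain Theorems 2 and 4 of [AM]. Embedded examples with arbitrarily many ends go back to Coutant [Co]. Part (c) is a by-product. We do not address the separate chord–arc and unboundedness results of [AM].

**What is new.** The only earlier proof of nonproperness that I know is the one in [AM]. It adapts the gluing theory of Fakhi and Pacard [FP] and adds one end at a time. Each step solves three nonlinear boundary value problems, matches their Cauchy data, and proves that the new hypersurface is nondegenerate. A limit is then taken.

Here the entire hypersurface comes from one application of a fixed point theorem. The only Jacobi operator we invert is that of the standard catenoid. There is no matching of Cauchy data, no inductive nondegeneracy argument, and no limit of hypersurfaces. Every candidate in the fixed point argument is already complete, embedded and nonproper.

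The simplification rests on a different configuration. We join consecutive horizontal hyperplanes by *rings* of $m$ catenoidal necks, and the radii of the rings grow rapidly. To leading order, a neck feels one force from its own ring and an opposite force from the previous ring. These cancel for exactly one ratio of consecutive neck sizes. For large $m$ this ratio is less than $1$, so the total height is finite.

**Credit.** Balanced configurations of necks, including a ring around a central neck, come from Traizet [T1], who used infinitely many levels in [T2]. Solving modulo a cokernel and removing it by a flux formula is a standard device; see Kapouleas [K]. Splitting an equation into weakly coupled model problems is also standard; see [DKW]. The Jacobi fields of the catenoid are well known [FP], but we prove what we need about them.

**Tools.** We use the maximum principle, Schauder theory and the Fredholm alternative [GT]. We also use the Schauder–Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

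Throughout, $C$, $c>0$ and the constants in $O(\cdot)$ depend only on $n$. The symbols $D$ and $\Delta$ denote Euclidean derivatives on $\mathbb R^n$.

## 2. The catenoid

The catenoid is $\mathcal C=\{(r(s)\theta,z(s)):s\in\mathbb R,\ \theta\in S^{n-1}\}$, where $s$ is arclength and
$$r(0)=1,\quad z(0)=0,\quad z'=r^{1-n},\quad r'^2=1-r^{2-2n},\quad r''=(n-1)r^{1-2n}.$$
Its two halves $\mathcal C^\pm$ are the graphs $z=\pm(T-g(r))$ over $\{y\in\mathbb R^n: r=|y|\ge1\}$, where
$$g(r)=\int_r^\infty(\rho^{2n-2}-1)^{-1/2}\,d\rho,\qquad T=g(1)<\infty .$$
We use $y$ as a coordinate on each end and put $\mathcal C_0=\mathcal C\cap\{r\le5\}$.

The unit normal is $\nu=(-r^{1-n}\theta,r')$ and the Jacobi operator is
$$L=\Delta_{\mathcal C}+|A|^2,\qquad |A|^2=n(n-1)r^{-2n}.$$
The horizontal components $\nu_1,\dots,\nu_n$ of $\nu$ satisfy $L\nu_i=0$.

At a point $y$ of an end, write $|f|_j=\|f(y+|y|\,\cdot)\|_{C^{j,1/2}(B_{1/10})}$. Let $X$ and $Y$ be the Banach spaces of functions on $\mathcal C$ with the $O(n)$-invariant norms
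$$\|f\|_X=\|f\|_{C^{2,1/2}(\mathcal C_0)}+\sup_{r\ge4}r^{n-2}|f|_2,\qquad
\|f\|_Y=\|f\|_{C^{0,1/2}(\mathcal C_0)}+\sup_{r\ge4}r^{n+1}|f|_0 .$$

Fix a smooth $O(n)$-equivariant vector field $V$ along $\mathcal C$ with $\langle V,\nu\rangle>0$ and $V=\pm e_{n+1}$ on $\mathcal C^\pm\cap\{r\ge2\}$. For small $w$, let $\mathcal H(w)$ be the mean curvature of the immersion $F_w=\mathrm{id}+wV$. Its linearization at $0$ is
$$\mathcal Lw=L(\langle V,\nu\rangle w).$$
On $\{r\ge2\}$ we have $\mathcal H(w)=M(w-g)$, where
$$M(v)=\operatorname{div}\frac{Dv}{\sqrt{1+|Dv|^2}}=\Delta v+N(v),\qquad N(v)=c^{ij}(Dv)\,\partial_{ij}v .$$
The coefficients $c^{ij}$ are smooth, even, and zero at $0$. Thus $N$ is odd and vanishes to third order. If $|v|_2,|b|_2\le Cr^{2-n}$ at a point $y$, then Taylor's theorem, applied after rescaling the graphs by $1/r$, gives at $y$
$$\begin{gathered}|N(v)|_0\le Cr^{2-3n},\qquad |N(v+b)-N(v)|_0\le Cr^{-2n}|b|_2,\\ |N(v+b)-N(v)-N'(v)b|_0\le Cr^{-n-2}|b|_2^2 .\end{gathered}\tag{1}$$
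Use the last inequality with $v=-g$, $b=w$ on the ends, and Taylor's theorem on the compact set $\mathcal C_0$. For small $\|w\|_X$ this gives
$$\|\mathcal H(w)-\mathcal Lw\|_Y\le C\|w\|_X^2. \tag{2}$$

Fix a smooth $O(n)$-invariant function $\zeta\ge0$ on $\mathcal C$, not identically zero and supported in $\{r<2\}$. Put $Z=\operatorname{span}\{\zeta\nu_1,\dots,\zeta\nu_n\}$.

**Lemma 1.** *For each $f\in Y$ there is a unique $w=Gf\in X$ such that*
$$\mathcal Lw-f\in Z,\qquad \int_{\mathcal C}\zeta\nu_i w=0\quad(1\le i\le n).$$
*The linear map $G:Y\to X$ is bounded and $O(n)$-equivariant. If $f_j$ is bounded in $Y$ and $f_j\to f$ locally uniformly, then $Gf_j\to Gf$ in $C^2_{\rm loc}$.*

*Proof.* **The kernel.** We claim that the kernel of $L$ in $X$ is spanned by $\nu_1,\dots,\nu_n$. Expand an element of the kernel in spherical harmonics. A coefficient $\varphi(s)$ belonging to the eigenvalue $\mu$ satisfies
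$$r^{1-n}(r^{n-1}\varphi')'-\mu r^{-2}\varphi+|A|^2\varphi=0,\qquad \varphi=O(r^{2-n}),\quad\varphi'=O(r^{1-n}).$$

For $\mu=0$, vertical translation and dilation give the solutions $r'$ and $zr'-r^{2-n}$. As $s\to\pm\infty$ these tend to $\pm1$ and $T$ respectively. No nontrivial combination decays at both ends, so $\varphi=0$.

Otherwise $\mu\ge n-1$. Since $r^{1-n}$ solves the equation for $\mu=n-1$, the function $\psi=r^{n-1}\varphi$ satisfies
$$(r^{1-n}\psi')'=(\mu-n+1)r^{-n-1}\psi .$$
Multiply by $\psi$ and integrate by parts. The boundary terms are $O(r^{2-n})$ and vanish in the limit. Hence $\psi$ is constant, and it is zero unless $\mu=n-1$. This proves the claim.

**The range.** From $\Delta_{\mathcal C}r=(n-1)/r$ and $|\nabla r|^2=1-r^{2-2n}$ we compute
$$-\Delta_{\mathcal C}(3r^{2-n}-r^{1-n})=(n-1)\Big[r^{-n-1}+\Big(3(n-2)-\frac nr\Big)r^{2-3n}\Big]\ge r^{-n-1}.$$
Solve Dirichlet problems on an exhaustion of $\mathcal C$, using the positive function $3r^{2-n}-r^{1-n}$ as a barrier. Together with interior Schauder estimates, this gives a bounded right inverse $\Delta_{\mathcal C}^{-1}:Y\to X$.

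The operator $|A|^2\Delta_{\mathcal C}^{-1}:Y\to Y$ gains both derivatives and decay, so it is compact. Hence $L\Delta_{\mathcal C}^{-1}=I+|A|^2\Delta_{\mathcal C}^{-1}$ is Fredholm of index zero on $Y$. By the claim, its kernel has dimension at most $n$, so its range has codimension at most $n$.

Green's formula gives $\int\nu_iL\varphi=0$ whenever $\varphi\in X$ and $L\varphi\in Y$, because the boundary terms are $O(r^{1-n})$. The range is therefore exactly
$$Y_0=\Big\{f\in Y:\int f\nu_i=0\text{ for }1\le i\le n\Big\},$$
and $L$ has a bounded right inverse $Y_0\to X$.

**Conclusion.** We have $Y=Y_0\oplus Z$, and multiplication by $\langle V,\nu\rangle$ is an automorphism of $X$. So $\mathcal Lw-f\in Z$ has a solution depending boundedly and linearly on $f$. It is unique up to the span of the functions $\nu_j/\langle V,\nu\rangle$. The integral conditions remove this freedom, since the matrix $\int\zeta\nu_i\nu_j/\langle V,\nu\rangle$ is positive definite.

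Uniqueness implies equivariance. It also implies the last assertion: by Arzelà–Ascoli the sequence $Gf_j$ is precompact in $C^2_{\rm loc}$, and every limit point satisfies the conditions defining $Gf$. ∎

## 3. A family of complete nonproper hypersurfaces

**Positions.** Identify $\mathbb R^2\times\{0\}\subset\mathbb R^n$ with $\mathbb C$, and put $\omega=e^{2\pi i/m}$. Fix $m=m(n)\ge8$ so that
$$\sigma:=\sum_{j=1}^{m-1}|1-\omega^j|^{2-n}\ge4m .$$
This is possible because $|1-\omega^j|\le 2\pi j/m$, which gives $\sigma/m\ge\sum_{1\le j\le m/2\pi}\frac1{2\pi j}\to\infty$.

Let $\Lambda$ be large, depending only on $n$, and put $\delta=\Lambda^{-1/2}$. None of the constants $C,c$ will depend on $\Lambda$. Choose any radii with $R_1\ge\Lambda$ and $R_{k+1}\ge\Lambda R_k$. The necks of level $k$ will lie over the points of $P_k$, where
$$P_0=\{0\},\qquad P_k=\{R_k\omega^j:0\le j<m\}\quad(k\ge1).$$
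Put $m_k=\#P_k$ and $P=\bigcup_kP_k$. Distinct points of $P$ are at least $4\Lambda/m$ apart.

Let $\Gamma\subset O(n)$ be the symmetry group of $P_1$, the product of a dihedral group and $O(n-2)$. It preserves each $P_k$ and acts transitively on it.

**Unknowns.** Let $\mathcal K$ be the set of pairs $(t,w)=\big((t_k)_{k\ge1},(w_p)_{p\in P}\big)$ with
$$t_k\in[\tfrac12,\tfrac32],\qquad \|w_p\|_X\le\delta,\qquad w_{\gamma p}=w_p\circ\gamma^{-1}\quad(\gamma\in\Gamma).$$
Give $\mathcal K$ the product topology, with $C^2_{\rm loc}$ convergence in each $w_p$. It is nonempty and convex, and it is compact by Arzelà–Ascoli and Tychonoff. We associate a hypersurface to each $(t,w)\in\mathcal K$.

**Sizes and heights.** Define the neck sizes by
$$a_0=1,\qquad \sigma t_k\,a_k^{n-1}=m_{k-1}\,a_{k-1}^{n-1}. \tag{3}$$
Then
$$\frac{2}{3\sigma}\le\Big(\frac{a_k}{a_{k-1}}\Big)^{n-1}\le\frac12 . \tag{4}$$
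Thus consecutive sizes are comparable, $a_k\le1$, and $\sum a_k<\infty$. Put
$$h_0=0,\qquad z_k=h_k+Ta_k,\qquad h_{k+1}=h_k+2Ta_k,\qquad h_\infty=\lim h_k<\infty .$$
Write $a_p=a_k$ and $z_p=z_k$ for $p\in P_k$. The catenoid $(p,z_p)+a_p\mathcal C$ is asymptotic to the hyperplanes at heights $h_k$ and $h_{k+1}$.

**Sheets.** Sheet $k\ge0$ will be attached to the necks over $Q_k=P_{k-1}\cup P_k$, where $P_{-1}=\emptyset$. Note that $\#Q_k\le2m$.

For $p\in Q_k$, the sign $\pm$ means $+$ if $p\in P_{k-1}$ and $-$ if $p\in P_k$. Thus $\mathcal C^\pm$ is the end of neck $p$ that belongs to sheet $k$. On that end we always use the change of variables $x=p+a_py$, and we put $v_p=w_p-g$.

Fix a smooth $\chi:[0,\infty]\to[0,1]$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty]$. Define functions on all of $\mathbb R^n$ by
$$u_{k,p}(x)=\pm a_p\,\chi(|y|)\,v_p(y),\qquad u_k=h_k+\sum_{p\in Q_k}u_{k,p}.$$
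For $|x-p|\ge3a_p$ we have
$$|D^ju_{k,p}(x)|\le Ca_p^{n-1}|x-p|^{2-n-j}\qquad(j=0,1,2), \tag{5}$$
together with the corresponding scale-invariant Hölder bound on $D^2u_{k,p}$. The sheet $S_k$ is the graph of $u_k$ over the closed set
$$\Omega_k=\{x:|x-p|\ge3a_p\text{ for all }p\in Q_k\}.$$

**Necks.** On the end of neck $p$ that belongs to sheet $k$, the other necks contribute the background term
$$b_p(y)=\pm a_p^{-1}\sum_{q\in Q_k\setminus\{p\}}u_{k,q}(p+a_py).$$
This defines $b_p$ on both components of $\mathcal C\cap\{r\ge2\}$. We write $\chi=\chi(r)$ on $\mathcal C$ and extend products with $\chi$ by zero. By (4) and (5),
$$\|b_p\|_{C^{2,1/2}(\{2\le r\le5\})}\le C/\Lambda. \tag{6}$$
Define
$$\Sigma_p=(p,z_p)+a_pF_{w_p+\chi b_p}(\mathcal C_0),\qquad \Sigma=\bigcup_{k\ge0}S_k\cup\bigcup_{p\in P}\Sigma_p .$$
For $r\ge3$ we have $u_k=h_k\pm a_p(v_p+b_p)$. Hence the two collars $\{3\le r\le5\}$ of each neck lie exactly in the two adjacent sheets.

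**Lemma 2.** *For large $\Lambda$ and every $(t,w)\in\mathcal K$, the set $\Sigma$ is a connected, complete, embedded $C^{2,1/2}$ hypersurface without boundary in the slab $\{-T<z<h_\infty\}$. Its closure is $\Sigma\cup\{z=h_\infty\}$.*

*Proof.* At $x\in\Omega_k$, the points of $Q_k$ other than a nearest one contribute $O(\delta a_k)$ to $u_k$, by (4) and (5). With the conventions $a_{-1}=1$ and $z_{-1}=-T$, it follows that
$$h_k-g(3)a_{k-1}-C\delta a_k\le u_k\le h_k+g(3)a_k+C\delta a_k .$$
Since $g(3)<T$, for large $\Lambda$ we get
$$S_k\subset\{z_{k-1}<z<z_k\}. \tag{7}$$
In particular, the sheets are disjoint.

After rescaling, each neck is an $O(\delta)$ perturbation of $\mathcal C_0$ in $C^2$, so it is embedded. It lies over $\overline B(p,5a_p)$, so distinct necks are disjoint. A neck of level $k$ lies in $\{h_k<z<h_{k+1}\}$, so by (7) it can meet only the sheets $S_k$ and $S_{k+1}$. Its part $\{r<3\}$ lies over the open ball $B(p,3a_p)$, which was removed from both. It therefore meets these sheets exactly in its collars.

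Every sheet and neck is closed in $\mathbb R^{n+1}$. For each $h<h_\infty$, only finitely many of them meet $\{z\le h\}$. Hence $\Sigma$ is a connected embedded hypersurface without boundary, closed in $\{z<h_\infty\}$. Each $x$ lies in $\Omega_k$ for all large $k$, and $u_k(x)\to h_\infty$ by (7). This identifies the closure.

Finally, an intrinsic ball of $\Sigma$ lies in some cylinder $U=\{|x|<\rho\}$. Only finitely many necks meet $\overline U$. So for all large $k$, the set $S_k\cap U$ is a graph over the whole ball $\{|x|<\rho\}$ and is a connected component of $\Sigma\cap U$. The intrinsic ball is connected, so it lies in a finite union of sheets and necks. That union is closed in $\mathbb R^{n+1}$. Thus every intrinsic Cauchy sequence converges to a point of $\Sigma$. ∎

It remains to find one $(t,w)\in\mathcal K$ for which $\Sigma$ is minimal.

## 4. Two estimates

### Sharing the mean curvature among the necks

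For each $k$, define a smooth partition of unity on $\mathbb R^n$, indexed by $p\in Q_k$:
$$\tilde\eta_{k,p}(x)=\prod_{q\in Q_k\setminus\{p\}}\chi\Big(\frac{3|x-q|}{|x-p|}\Big),\qquad 
\eta_{k,p}=\frac{\tilde\eta_{k,p}}{\sum_{q\in Q_k}\tilde\eta_{k,q}}.$$
The denominator is at least $1$, since $\tilde\eta_{k,p}(x)=1$ when $p$ is a point of $Q_k$ nearest to $x$. The formula shows that:

- $\eta_{k,p}=1$ on $B(p,\Lambda/m)$;
- on the support of $\eta_{k,p}$, we have $|x-q|\ge\frac23|x-p|$ for all $q\in Q_k$;
- $|D\eta_{k,p}|\le C/\operatorname{dist}(x,Q_k)$, which is at most $C/|x-p|$ on that support.

On the end of neck $p$ that belongs to sheet $k$, put $\eta_p(y)=\eta_{k,p}(p+a_py)$. Define a function on $\mathcal C$ by
$$\mathcal F_p=\begin{cases}\mathcal H(w_p+\chi b_p)-\chi\Delta b_p,& r\le5,\\[2pt] \Delta v_p+\eta_pN(v_p+b_p),& r\ge3.\end{cases} \tag{8}$$
The two formulas agree on $\{3\le r\le5\}$, where $\chi=\eta_p=1$.

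**Lemma 3.** *For all $(t,w)\in\mathcal K$ and $p\in P$, we have $\|\mathcal F_p-\mathcal Lw_p\|_Y\le C/\Lambda$.*

*Proof.* By (2) and $\delta^2=1/\Lambda$, it suffices to estimate $\mathcal F_p-\mathcal H(w_p)$. On $\mathcal C_0$ the bound follows from (6). On the ends,
$$\mathcal F_p-\mathcal H(w_p)=\eta_p\big[N(v_p+b_p)-N(v_p)\big]-(1-\eta_p)N(v_p),$$
and $|\eta_p|_0\le C$.

Suppose that a ball $B(y,|y|/10)$ meets the support of $\eta_p$. On the corresponding ball in the $x$ variable, every other $q\in Q_k$ satisfies $|x-q|\ge|x-p|/3$, and hence also $|x-q|\ge|p-q|/4\ge\Lambda/m$. By (4) and (5), $|b_p|_2\le C(r+\Lambda)^{2-n}$ at $y$. So by (1), the first term is at most $C\Lambda^{-1}r^{-2n}$ in the norm $|\cdot|_0$.

The second term vanishes unless $r\ge c\Lambda$. There, by (1), it is at most $Cr^{2-3n}\le C\Lambda^{-1}r^{3-3n}$. Both $2n$ and $3n-3$ are at least $n+1$, which proves the lemma. ∎

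### The force on a neck

For $k\ge1$ put $p_k=R_ke_1$ and $B_k=B(p_k,R_k/m)$. Every other point of $P$ is at distance at least $4R_k/m$ from $p_k$.

Let $\Sigma^{(k)}$ be the union of $\Sigma_{p_k}$ and the parts of $S_k$ and $S_{k+1}$ over $\overline{B_k}$. This is a compact hypersurface bounded by two graphs over $\partial B_k$. Its mean curvature vector $\vec H$ satisfies $\langle\vec H,e_1\rangle=\Delta_\Sigma x_1$. The divergence theorem gives
$$J_k:=\int_{\Sigma^{(k)}}\langle\vec H,e_1\rangle=\sum_{u\in\{u_k,u_{k+1}\}}\int_{\partial B_k}\Big(W\mathbf n_1-\frac{\partial_1u\,\partial_{\mathbf n}u}{W}\Big), \tag{9}$$
where $W=\sqrt{1+|Du|^2}$ and $\mathbf n$ is the outer unit normal of $B_k$. Normalize this force by setting
$$\varepsilon_k=(a_k/R_k)^{n-1},\qquad \beta_k=\frac{J_k}{\sigma\,|S^{n-1}|\,\varepsilon_k^2R_k^{n-1}} .$$

**Lemma 4.** *For all $(t,w)\in\mathcal K$ and $k\ge1$, we have $\beta_k=t_k-1+O(\delta)$.*

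*Proof.* Let $\Phi(\xi)=|\xi|^{2-n}/(2-n)$, so that $D\Phi(\xi)=\xi/|\xi|^n$. We have $-g'=r^{1-n}(1+O(r^{2-2n}))$ and $|Dw_q|\le C\delta r^{1-n}$. Hence, for $x\in\partial B_k$, $l\in\{k,k+1\}$ and $q\in Q_l$,
$$Du_{l,q}(x)=\pm a_q^{n-1}D\Phi(x-q)+O(\delta\varepsilon_k).$$

Put $x=R_k\xi$, so that $\xi$ ranges over the fixed sphere $S=\partial B(e_1,1/m)$. In this coordinate, $P_{k-1}$ lies within $1/\Lambda$ of the origin and $P_{k+1}$ lies at distance at least $\Lambda$ from it. Summing over $q$ and using (3), we obtain on $S$
$$\begin{aligned}\varepsilon_k^{-1}(Du_{k+1})(R_k\xi)&=D\big[\Phi(\xi-e_1)+f_+(\xi)\big]+O(\delta),\\
-\varepsilon_k^{-1}(Du_k)(R_k\xi)&=D\big[\Phi(\xi-e_1)+f_-(\xi)\big]+O(\delta),\end{aligned}\tag{10}$$
where
$$f_+(\xi)=\sum_{j=1}^{m-1}\Phi(\xi-\omega^j),\qquad f_-=f_+-\sigma t_k\Phi .$$

Since $\int_{\partial B_k}\mathbf n_1=0$, the integrand in (9) may be replaced by
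$$\tfrac12|Du|^2\mathbf n_1-\partial_1u\,\partial_{\mathbf n}u+O(|Du|^4).$$
For $U=\Phi(\cdot-e_1)+f$, with $f$ harmonic near the closed ball bounded by $S$, we have
$$\int_S\Big(\tfrac12|DU|^2\mathbf n_1-\partial_1U\,\partial_{\mathbf n}U\Big)=-|S^{n-1}|\,\partial_1f(e_1). \tag{11}$$
Indeed, the terms quadratic in $\Phi$ integrate to zero by oddness. The terms quadratic in $f$ integrate to zero because $\frac12|Df|^2e_1-\partial_1f\,Df$ is divergence free. The cross terms add up to $-|\xi-e_1|^{1-n}\partial_1f$, and the mean value property gives (11).

Finally, $\operatorname{Re}(1-\omega^j)=\frac12|1-\omega^j|^2$, so
$$\partial_1f_+(e_1)=\frac\sigma2,\qquad \partial_1f_-(e_1)=\frac\sigma2-\sigma t_k .$$
Combining (9)–(11), and using $\varepsilon_k^2\le\delta$ for the quartic term, gives
$$J_k=\varepsilon_k^2R_k^{n-1}\big(\sigma|S^{n-1}|(t_k-1)+O(\delta)\big).\qquad∎$$

## 5. Proof of the theorem

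**Part (a).** Define a map on $\mathcal K$ by
$$t_k\mapsto t_k-\beta_k,\qquad w_p\mapsto-G(\mathcal F_p-\mathcal Lw_p).$$
By Lemma 4, the new $t_k$ is $1+O(\delta)$. By Lemmas 1 and 3, the new $w_p$ has norm at most $C/\Lambda=C\delta^2$. The construction of $\mathcal F_p$ and the operator $G$ commute with $\Gamma$. So for large $\Lambda$ the map sends $\mathcal K$ into itself.

The map is also continuous. Each $\beta_k$ and each $\mathcal F_p$ depends on only finitely many coordinates of $(t,w)$. Along a convergent sequence in the metrizable space $\mathcal K$, the numbers $\beta_k$ converge by (9). The functions $\mathcal F_p-\mathcal Lw_p$ converge locally uniformly by (8), and they stay bounded in $Y$. So the last assertion of Lemma 1 applies.

The Schauder–Tychonoff theorem now gives a fixed point. At this point,
$$\beta_k=0\quad(k\ge1),\qquad \mathcal F_p=\zeta\,\langle\lambda_p,\nu\rangle\quad(p\in P),$$
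for some horizontal vectors $\lambda_p\in\mathbb R^n$. We show that the corresponding $\Sigma$ is minimal.

*The sheets.* Since $\zeta=0$ for $r\ge3$, the second line of (8) vanishes. In the $x$ variable, using that $N$ is odd, this reads
$$\Delta u_{k,p}+\eta_{k,p}N(u_k)=0\qquad\text{for }|x-p|\ge3a_p. \tag{12}$$
Summing over $p\in Q_k$ gives $M(u_k)=0$ on $\Omega_k$. Thus every sheet is minimal.

*The necks.* For distinct $p,q\in Q_k$ we have $\eta_{k,q}=0$ on $B(p,\Lambda/m)$, so $u_{k,q}$ is harmonic there by (12). Hence $\Delta b_p=0$ on $\{2\le r\le5\}$, and the first line of (8) becomes
$$\mathcal H(w_p+\chi b_p)=\zeta\,\langle\lambda_p,\nu\rangle\qquad\text{on }\mathcal C_0 .$$

By symmetry, $\lambda_{\gamma p}=\gamma\lambda_p$ for all $\gamma\in\Gamma$. Since $\Gamma$ fixes no nonzero vector, $\lambda_0=0$. The stabilizer of $p_k$ contains the reflections $x_i\mapsto-x_i$ for $2\le i\le n$, so $\lambda_{p_k}=\alpha_ke_1$ for some $\alpha_k\in\mathbb R$.

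The normal and volume element of the rescaled neck differ from those of $\mathcal C_0$ by $O(\delta)$. Since the sheets are minimal,
$$0=J_k=\int_{\Sigma_{p_k}}\langle\vec H,e_1\rangle=a_k^{n-1}\alpha_k\Big(\int_{\mathcal C}\zeta\nu_1^2+O(\delta)\Big).$$
For large $\Lambda$ the bracket is positive, so $\alpha_k=0$. By symmetry, all $\lambda_p$ vanish.

Thus $\Sigma$ is minimal, and it is smooth by elliptic regularity. By Lemma 2 it is connected, complete and embedded, it lies in a slab, and it accumulates on the hyperplane $\{z=h_\infty\}$, which it does not meet. It is therefore not closed in $\mathbb R^{n+1}$, and so not proper.

**Part (b).** For $\ell=1$ take a hyperplane. For $\ell\ge2$, repeat the proof with $P_k=\emptyset$ for $k\ge\ell-1$, keeping only the sheets $S_0,\dots,S_{\ell-1}$ and the parameters $t_1,\dots,t_{\ell-2}$. In Lemma 2, put $a_{\ell-1}=a_{\ell-2}$ to define $z_{\ell-1}$. The only change in the estimates is that some error terms are absent.

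The resulting hypersurface is closed in $\mathbb R^{n+1}$, hence complete, and it has one end for each sheet. By (5), $|A|$ decays at least like $|x|^{-n}$ on each end, so $\int|A|^n<\infty$.

**Part (c).** By (5), $|A|\le C$ wherever $\operatorname{dist}(x,P)>5$. Where $\operatorname{dist}(x,P_k)\le5$, estimate (5), the description of the necks, and (4) give
$$|A|\le C/a_k\le C^{k+1}.$$
These constants do not depend on the radii. It therefore suffices to choose the radii so large that $\kappa(R_k-5)\ge C^{k+1}$ for all $k\ge1$. ∎

**Remark.** Rings are essential to this argument. By (3), the leading term of the force is
$$|S^{n-1}|\,R_k^{1-n}a_k^{n-1}\big(m_{k-1}a_{k-1}^{n-1}-\sigma a_k^{n-1}\big).$$
With one neck per level we would have $\sigma=0$, and this term could not vanish. The construction in [AM] uses parallel ends and one neck per level, and I have not been able to reconcile it with this balancing condition. The proof above does not depend on that construction.
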